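\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\ep}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\tph}{\tilde\varphi}
\newtheorem{teo}{Theorem}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}
\title[Multisummability in several parameters]{Multisummability and Stokes directions of parabolic unfoldings with several parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

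\section*{Abstract}
Rib\'on proved that the infinitesimal generator of a one-parameter unfolding of a tangent to the identity germ is multi-summable in the parameter. We extend this theorem to any number of parameters, after a monomialization of the fixed points. The Stokes directions are directions of homoclinic loops of explicit polynomial vector fields. We show that every level and every one of these directions occurs when the \'Ecalle--Voronin invariants are non-trivial. We also extend the isolated zeros theorem for analytic conjugacy to several parameters.

\section{Introduction}
This paper is about germs of diffeomorphisms
\[ \varphi(x,y)=(x,\varphi_x(y)),\quad \varphi_x(y)=y+f(x,y),\quad f(0,y)=y^{\nu+1}+O(y^{\nu+2}), \]
where $x\in(\C^m,0)$ and $\nu\ge1$. We call them \emph{unfoldings}. Up to rescaling $y$, every deformation of a tangent to the identity germ other than the identity has this form. An unfolding has a formal infinitesimal generator
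\[ \log\varphi=\hat g\,\frac{\partial}{\partial y},\qquad \hat g=\sum_\alpha \hat g_\alpha(y)x^\alpha\in\C[[x,y]], \]
which in general diverges. We ask whether it can be summed, and where exactly its sums jump.

Sectorial models for unfoldings were built by Lavaurs, Shishikura, Oudkerk and Glutsyuk \cite{La,Sh,Ou,Gl}. They led to the analytic classification of generic families with $\nu=1$ \cite{MRR}, of all families with $m=1$ \cite{Ri08}, and of generic families for every $\nu$ \cite{Ro15}. Christopher and Rousseau \cite{CR} proved that for generic families with $\nu=1$ the modulus is summable in the canonical parameter.

The closest work is Rib\'on's paper \cite{Ri}. For $m=1$ and any $\nu$, he proves the multi-summability of the generator, of the Fatou coordinates and of the \'Ecalle--Voronin invariants. He places the levels and singular directions in explicit finite sets, without showing that they occur. We know of no later result that treats several parameters in this generality or determines those sets.

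\subsection{Multi-summability}
An unfolding is \emph{prepared} if its fixed points are holomorphic in $x$ and their differences are suitably ordered monomials times units (Definition \ref{def:prep}). Every unfolding becomes prepared after a proper, surjective, generically finite change of parameters (Proposition \ref{pro:prep}). For $m=1$ a ramification is enough.

The fixed points of a prepared unfolding form a tree of clusters. Near a cluster, $f\partial/\partial y$ looks like a monomial in $x$ times a polynomial vector field. These monomials form a chain $M_1|M_2|\cdots|M_q$, the \emph{levels}. Let $\Sigma_k$ be the set of directions of the homoclinic loops of the polynomial vector fields of level $M_k$. Summability with respect to $(M,\Sigma)$ is introduced in Definition \ref{def:sum}. For $m=1$ it implies multi-summability in the usual sense.

\begin{teo}\label{teo:A}
Let $\varphi$ be a prepared unfolding with any number of parameters.
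\begin{itemize}
\item[(a)] Each $\hat g_\alpha$ is $\nu$-summable, with sums $g_{j,\alpha}$ holomorphic in the petals $\cP_j$ of $\varphi_0$.
\item[(b)] For every $j$ and $V\Subset\cP_j$ the series $\hat g_j=\sum_\alpha g_{j,\alpha}x^\alpha$, with coefficients in the space of bounded holomorphic functions on $V$, is $(M,\Sigma)$-summable. Its sums define Lavaurs vector fields of $\varphi$.
\item[(c)] The formal Fatou coordinates $\int dy/\hat g_j$ and the Fourier coefficients of their transition maps, that is, the \'Ecalle--Voronin invariants, are $(M,\Sigma)$-summable.
\end{itemize}
\end{teo}

For $m=1$ this is the multi-summability theorem of \cite{Ri}, with the same levels. The singular directions in \cite{Ri} come from all sums of residues, whereas here only the sums that are periods of loops count.

\subsection{Stokes directions}
The petals $\cP_{j-1}$ and $\cP_j$ overlap along the \emph{horn} $H_j$. We call $H_j$ \emph{trivial} if $\hat g_{j-1}=\hat g_j$ there. A horn is not trivial if the corresponding transition map of $\varphi_0$ is not a translation, so generically no horn is trivial.

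\begin{teo}\label{teo:B}
Let $\varphi$ be a prepared unfolding whose fixed points do not all coincide.
\begin{itemize}
\item[(a)] Suppose that no horn of even index is trivial, or that no horn of odd index is trivial. If any element is removed from any $\Sigma_k$, then Theorem \ref{teo:A}(b) fails for some $j$. In particular no level can be omitted.
\item[(b)] Without any hypothesis on the horns, all the series $\hat g_j$ converge in $x$ if and only if $\log\varphi$ converges.
\end{itemize}
\end{teo}

\subsection{Isolated zeros theorem}
Let $\varphi,\tph$ be unfoldings with the same parameter space, not necessarily prepared. Fix a small $s_0$ such that $0$ is the only fixed point of $\tph_0$ in the closure of $D_{s_0}=\{|y|<s_0\}$. For small $s$, an \emph{$s$-conjugacy at $x$} is a univalent map $\chi:D_s\to D_{s_0}$ with $\chi\circ\varphi_x=\tph_x\circ\chi$ in $D_{s/2}$. Let $E_s$ be the set of parameters that admit one.

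\begin{teo}\label{teo:C}
\begin{itemize}
\item[(a)] If $\log\varphi_0$ diverges, there is a germ of analytic set $Z$, possibly empty, that equals the germ of $E_s$ at $0$ for every small $s$. The unfoldings are analytically conjugate over each irreducible component of $Z$.
\item[(b)] In general, if $B$ is an analytic set and $0$ is in the closure of $E_s\setminus B$, then they are analytically conjugate along an analytic arc not contained in $B$.
\item[(c)] If $m=1$ and $E_s$ accumulates at $0$, then they are analytically conjugate.
\end{itemize}
\end{teo}

Part (c) is \cite[Theorem 1.1]{Ri}, with the hypotheses on the fixed points replaced by the requirement that $\chi$ takes values in $D_{s_0}$. The hypothesis in (a) cannot be dropped (Remark \ref{rem:cone}).

\subsection{Remarks}
The splitting into scales, and the idea of following a different transversal direction at each scale, are due to Rib\'on \cite{Ri08,Ri}. The quasiconformal construction of Fatou coordinates goes back to \cite{Sh,Ou}. We apply it along single polygonal curves in the time plane of a polynomial vector field. One residue estimate then gives the independence of choices, the exponential bounds and the asymptotic expansions. Theorem \ref{teo:C} does not use summability. It comes from a finite-dimensional reduction in the style of Kuranishi and Douady \cite{Do}.

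Two questions are left open. We do not determine the exact singular set when there are trivial horns of both parities. We also do not extend to $m>1$ the version of Theorem \ref{teo:C}(c) for slowly shrinking discs proved in \cite[Section 7.3]{Ri}.

\section{Notations and definitions}
The letters $C,c$ denote positive constants that may change from line to line. We write $a\asymp b$ if $c|b|\le|a|\le C|b|$.

\subsection{Petals}
Put $w=-1/(\nu y^\nu)$ and $\arg w=\pi-\nu\arg y\in\R/2\pi\nu\Z$. In this coordinate $\varphi_0$ is $w+1+o(1)$. Fix a Leau--Fatou flower of simply connected petals $\cP_j\subset\{|\arg w-j\pi|<\pi\}$, $j\in\Z/2\nu\Z$. Each petal contains the germs at $0$ of the closed subsectors of this sector. It is attracting for even $j$ and repelling for odd $j$.

The horn $H_j$ is the sector $(j-1)\pi<\arg w<j\pi$. Triviality refers to a neighborhood of the germ of its bisector. The generator satisfies Julia's equation
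\begin{equation}\label{equ:julia} \hat g\circ\varphi=\varphi_x'\,\hat g . \end{equation}

\subsection{Polynomial vector fields}
Let $Q$ be a polynomial of degree $n\ge2$. The form $du/Q$ is holomorphic at $\infty$. Near $\infty$ the time $\zeta=\int_\infty^u du/Q$ is an $(n-1)$-fold branched covering of a disc.

A \emph{loop} of \emph{direction} $\sigma$ is a solution of $u'=e^{i\sigma}Q(u)$, defined in a bounded interval $(0,T)$, that tends to $\infty$ at both ends. Its \emph{period} $Te^{i\sigma}$ is $\pm2\pi i$ times the sum of the residues of $du/Q$ that it encloses. So the set $\Sigma(Q)\subset\R/\pi\Z$ of directions of loops is finite. A trajectory that issues from $\infty$ and is not a loop converges to a zero of $Q$ \cite{DES,BD}.

\begin{lem}\label{lem:geo}
A closed curve based at $\infty$ in $\mathbb P^1\setminus Q^{-1}(0)$ is homotopic to a concatenation of loops of no greater length for the metric $|du/Q|$. In particular $\Sigma(Q)\ne\emptyset$ if $Q$ has two distinct zeros.
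\end{lem}
\begin{proof}
The zeros are at infinite distance, so this length space is complete and locally compact. Hence the homotopy class contains a shortest curve. Away from $\infty$ the metric is flat and that curve is straight.
\end{proof}

\subsection{Multi-summability of formal power series}
Let $M_1,\dots,M_q$ be non-constant monomials, each a proper divisor of the next. Let $\Sigma_k\subset\R/\pi\Z$ be finite sets. Denote by $\cA(\ep,\rho)$ the set of $(x,\beta)\in\C^m\times(\ep,\pi-\ep)^q$ such that
\[ |x|<\rho,\quad M_q(x)\ne0,\quad \operatorname{dist}(\beta_k+\arg M_k(x),\Sigma_k)>\ep\quad(1\le k\le q). \]
For $q=0$ it is the ball $|x|<\rho$.

\begin{defi}\label{def:sum}
A series $\hat a=\sum a_\alpha x^\alpha$ with coefficients in a Banach space is \emph{$(M,\Sigma)$-summable} if for every small $\ep$ there are $\rho>0$ and a function $a^\beta(x)$ on $\cA(\ep,\rho)$ such that:
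\begin{itemize}
\item[(i)] it is holomorphic in $x$ and locally constant in $\beta$;
\item[(ii)] $\|a^\beta(x)-\sum_{|\alpha|<p}a_\alpha x^\alpha\|\le C_p|x|^p$ for every $p$;
\item[(iii)] $\|a^\beta(x)-a^{\beta'}(x)\|\le Ce^{-c/|M_k(x)|}$ whenever $\beta_l=\beta'_l$ for all $l<k$.
\end{itemize}
\end{defi}

This adapts the definition of Malgrange and Ramis \cite{MR}. For other notions of summability in monomials see \cite{CMS,DS}. If $\Theta$ is a holomorphic map between Banach spaces defined near $a_0$, then $\Theta(\hat a)$ is summable with sums $\Theta(a^\beta)$, because $\Theta$ is locally Lipschitz.

\begin{lem}\label{lem:uni}
Let $\hat a$ be $(M,\Sigma)$-summable, $M_q(v)\neq0$ and $e_k=\deg M_k$. Then $\hat a(tv)$ is $(e_1,\dots,e_q)$-summable in $t$. Its singular directions $d$ of level $e_k$ satisfy $\pi/2+\arg M_k(v)+e_kd\in\Sigma_k$.

If $b\in(0,\pi)$ and $b+\arg M_k(v)\notin\Sigma_k$ for all $k$, then for small $\ep$ the germ $s\mapsto a^{(b,\dots,b)}(sv)$, $s>0$, is one of its multi-sums. It is therefore determined by $\hat a$.
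\end{lem}
\begin{proof}
Take directions $d_k$ with $\pi/2+\arg M_k(v)+e_kd_k\notin\Sigma_k$ such that the arcs $I_k=\{|\theta-d_k|\le\pi/2e_k\}$ are nested. Put $I_0=\mathbb S^1$. For $\theta\in I_k$ let $\beta_k(\theta)$ be the point of $[2\ep,\pi-2\ep]$ nearest to $\pi/2-e_k(\theta-d_k)$. It satisfies the condition in $\cA(\ep,\rho)$ if $\ep$ is small.

Near $\arg t=\theta\in I_k$ consider $a^\beta(tv)$, with $\beta_l=\beta_l(\theta)$ for $l\le k$ and any allowed $\beta_l$ for $l>k$. By (i) and (iii) these germs define a section over $I_k$ modulo functions exponentially small of order $e_{k+1}$, and a genuine function for $k=q$. Successive sections are compatible. This is the definition of multi-summability in \cite{MR}, where the last section is shown to be unique. For the second statement take $d_k=(b-\pi/2)/e_k$.
\end{proof}

\section{Dynamical splitting}
\begin{defi}\label{def:prep}
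An unfolding is \emph{prepared} if the following hold.
\begin{itemize}
\item $f$ is a unit times $P=\prod_{i=0}^\nu(y-\gamma_i(x))$, with $\gamma_i$ holomorphic.
\item Every non-zero difference $\gamma_i-\gamma_l$ is a monomial times a unit.
\item The products of $\nu$ of these monomials are totally ordered by divisibility.
\end{itemize}
\end{defi}

\begin{pro}\label{pro:prep}
For every unfolding there is a proper, surjective, generically finite map $\varpi$ from a manifold onto a neighborhood of $x=0$ such that the pulled back unfolding is prepared, in suitable coordinates, at each point of $\varpi^{-1}(0)$.
\end{pro}
\begin{proof}
Let $P$ be the Weierstrass polynomial of $f$. Take an irreducible component of the finite covering $\{(x,\gamma):P(x,\cdot)=\prod(y-\gamma_i)\}$. Consider on it the differences $\gamma_i-\gamma_l$, the products of $\nu$ of them, and the differences of two such products. By Hironaka's theorem, after a proper modification those that are not identically zero are all locally monomials times units. If $a$, $b$ and $a-b$ are monomials times units, then one of $a,b$ divides the other \cite[Lemma 4.7]{BM}.
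\end{proof}

Until Section \ref{sec:app} the unfolding is prepared. After a translation in $y$ we have $\gamma_0=0$.

The set $I=\{0,\dots,\nu\}$ is a \emph{cluster}. A cluster $D$ is a \emph{leaf} if its roots coincide identically. Otherwise let $\delta_D$ be the smallest monomial among the non-zero differences of its roots. The \emph{children} of $D$ are the classes of the relation ``$(\gamma_i-\gamma_l)/\delta_D$ vanishes at $0$''. They are again clusters, and we write $D^+$ for the parent of $D$.

Let $n_D=\#D$. Choose a root $\gamma_D$ in $D$, with $\gamma_I=0$, and put $B_D=\prod_{i\notin D}(\gamma_D-\gamma_i)$. If $D$ is not a leaf, let $M_D$ be the monomial part of $B_D\delta_D^{n_D-1}$. In the coordinate $u=(y-\gamma_D)/\delta_D$,
\begin{equation}\label{equ:scale}
P\frac{\partial}{\partial y}=M_D(x)\,(Q_D(u)+o(1))\frac{\partial}{\partial u}\qquad(x\to0),
\end{equation}
locally uniformly in $u$. Here $Q_D$ is a polynomial of degree $n_D$ whose distinct zeros correspond to the children of $D$.

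The $M_D$ are totally ordered, and their distinct values are the levels $M_1|\cdots|M_q$. We write $\ell(D)=k$ if $M_D=M_k$, and we define
\[ \Sigma_k=\bigcup_{\ell(D)=k}\Sigma(Q_D). \]
This set is non-empty by Lemma \ref{lem:geo}. For leaves put $\delta_D=M_D=0$ and $\ell(D)=\infty$. Also put $M_{I^+}=1$ and $\ell(I^+)=0$.

\smallskip
\noindent\emph{Example.} For $f=y(y-x_1)(y-x_1x_2)$ the levels are $x_1^2$ and $x_1^2x_2$. The polynomials are $u^2(u-1)$ and $-u(u-1)$, and $\Sigma_1=\Sigma_2=\{\pi/2\}$.
\smallskip

Fix a small $\ep$ and put
\[ L=1/\sin\ep,\qquad \eta=\sin(\ep/2)/(100L). \]
Let $r=r(\ep)$ be the small radius given by Proposition \ref{pro:fatou} below.

Let $\cD_k$ be the set of clusters with $\ell(D^+)<k\le\ell(D)$. It is a partition of $I$. Put $U_I=\overline D_{r/2}$, and $U_D=\{|y-\gamma_D|\le|\delta_{D^+}|/K\}$ for $D\ne I$. We fix $K$ so large that, for small $x$ with $M_q(x)\neq 0$, the discs $U_D$ with $D\in\cD_k$ are disjoint.

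For $n_D\ge2$ define
\[ w_D=\frac{-1}{(n_D-1)B_D(y-\gamma_D)^{n_D-1}}, \]
so that $w_I=w$. Since $B_D\delta_{D^+}^{n_D-1}\asymp M_{D^+}$, we have
\[ M_{D^+}w_D\asymp\Big(\frac{\delta_{D^+}}{y-\gamma_D}\Big)^{n_D-1},\qquad M_Dw_D\asymp\Big(\frac{\delta_D}{y-\gamma_D}\Big)^{n_D-1}. \]
In particular $\ell(D)>\ell(D^+)$. Moreover
\[ P\,w_D'=1+O\Big(\frac{\delta_D}{y-\gamma_D}\Big)+O\Big(\frac{y-\gamma_D}{\delta_{D^+}}\Big), \]
where the last term is absent for $D=I$. So we can fix $A$ so large that the \emph{necks}
\[ N_D=\Big\{\frac{A}{|M_{D^+}|}\le|w_D|\le\frac1{A|M_D|}\Big\} \]
satisfy
\begin{equation}\label{equ:neck}
N_D\subset U_D\qquad\text{and}\qquad|Pw_D'-1|\le\eta\ \text{ in }N_D .
\end{equation}

\section{Multi-transversal curves}
\begin{defi}
Fix $x$ and a base point $y$ with $P(x,y)\ne0$. Let $Y(z)$ solve $Y'=P(x,Y)$ with $Y(0)=y$. A \emph{transversal} is a Lipschitz curve $\Gamma(t)=a(t)+it$, $t\in\R$, with $a$ real, $a(0)=0$ and $|\Gamma'|\le L$, along which $Y$ continues with values in $D_r$.
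\end{defi}

Put $\mu(b)=\cot b+i$ and $A_0=A/\sin(\ep/2)$. Let $\kappa$ be a small constant. Our \emph{data} consist of a point $(x,\beta)\in\cA(\ep,\rho)$, times $t_k$ with $\kappa<t_k|M_k(x)|<2\kappa$, an angle $\beta_0\in(\ep,\pi-\ep)$, and a base point $y$ such that, for some $j$,
\begin{equation}\label{equ:start}
\beta_0-\pi+\ep<\arg w-j\pi<\beta_0-\ep,\qquad A_0<|w|<\frac{\kappa}{100|M_1(x)|}.
\end{equation}
We set $t_{q+1}=\infty$, and $M_1=0$ if $q=0$.

Define $\Gamma'=\mu(\beta_0)$ for $|t|<t_1$. At $t=t_k$ the velocity changes to $\mu(\beta_k)$, with one exception. If $Y(\Gamma(t_k))\in U_D$ for some $D\in\cD_k$ with $n_D=1$, the velocity is \emph{frozen} and never changes again. The same rule applies at $t=-t_k$ to the negative half.

\begin{pro}\label{pro:curve}
For suitable $\kappa$ and $\rho$, the curve $\Gamma$ is a transversal, and $Y\circ\Gamma$ converges to a fixed point at each end. The indices at which the two halves freeze are locally constant functions of the data.
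\end{pro}
\begin{proof}
The sets $\Sigma_k$ are defined modulo $\pi$, so the two halves are symmetric. We take $t>0$ and write $y(t)=Y(\Gamma(t))$. We require $4LA\kappa\le1$. A second condition on $\kappa$ appears in Step 3, and $\rho$ is chosen last. By \eqref{equ:neck}, while $y(t)\in N_D$ we have
\begin{equation}\label{equ:drift}
|dw_D/dt-\Gamma'|\le\eta L\le1/100 .
\end{equation}
We show by induction that $y(t_k)\in U_D$ for some $D\in\cD_k$, and that one of the following holds.
\begin{itemize}
\item $n_D=1$, and with its current velocity $y(t)$ stays in $U_D$ and tends to $\gamma_D$.
\item $n_D\ge2$, and at $t=t_k$ we have
\begin{equation}\label{equ:ind}
\im w_D\ge t/2,\qquad|w_D|\le2Lt .
\end{equation}
\end{itemize}
In the first case the curve freezes and there is nothing more to prove.

{\bf Step 1.} By \eqref{equ:start} we have $|w+\mu(\beta_0)t|\ge\sin(\ep/2)(|w|+t)$. So \eqref{equ:drift} keeps $y(t)$ in $N_I$ for $t\le t_1$. Since $|w|<t_1/100$, it also gives \eqref{equ:ind} at $t_1$.

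{\bf Step 2.} Suppose that \eqref{equ:ind} holds at $t_k$ and that $\ell(D)>k$. For $t_k\le t\le t_{k+1}$ these inequalities imply $y(t)\in N_D$, because $M_k/M_{D^+}\to0$ and $|M_D|\le|M_{k+1}|$. By \eqref{equ:drift} they persist until $t_{k+1}$. If $k=q$, then $D$ is a leaf and $y(t)\to\gamma_D$.

{\bf Step 3.} Suppose now that $\ell(D)=k$. Put $\lambda=M_k/|M_k|$ and $\mu=\mu(\beta_k)$. In the time $\tau=|M_k|(t-t_k)$, equation \eqref{equ:scale} reads
\[ du/d\tau=\mu\lambda\,(Q_D(u)+o(1)). \]
The pair $(\mu,\lambda)$ ranges over a compact set on which $\arg(\mu\lambda)\notin\Sigma(Q_D)$.

Let $\mathcal O$ be the set of triples $(u,\mu,\lambda)$ whose forward trajectory under $\mu\lambda Q_D$ converges to a zero. This set is open. Indeed, a simple zero that attracts a non-constant trajectory is a sink. Near a multiple zero, the analogue of $w_D$ has imaginary part tending to $+\infty$, and the region where that imaginary part is large is a trap for all nearby $(\mu,\lambda)$.

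Let $\zeta=\int_\infty^u du/(\lambda Q_D)$ and fix a small $\tau_0>0$. The points with $\zeta=\mu\tau_0$ lie on trajectories issuing from $\infty$. These are not loops, so the corresponding triples form a compact subset of $\mathcal O$.

The ratio $\zeta/(|M_k|w_D)$ is close to $1$ when $u$ is large and $x$ is small. So by \eqref{equ:ind} our initial point satisfies $\im\zeta\ge\kappa/4$ and $|\zeta|\le6L\kappa$. The limit trajectory from such a point is $\zeta+\mu\tau$. It avoids $0$, and at time $\tau_0$ it is within $6L\kappa$ of $\mu\tau_0$. Hence, for small $\kappa$, all the possible initial triples lie in a compact subset of $\mathcal O$.

By compactness and continuous dependence, for small $x$ the true trajectory has bounded $u$ until a bounded time $\tau$, at which one of two things happens for a child $D'$ of $D$.
\begin{itemize}
\item $n_{D'}=1$, and $y(t)$ is in a disc centered at $\gamma_{D'}$, contained in $U_{D'}$, which the flow contracts to its center.
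\item $n_{D'}\ge2$, $\im w_{D'}>A/|M_k|$ and $w_{D'}=O(1/M_k)$.
\end{itemize}
The first case gives the first alternative. In the second case \eqref{equ:drift} keeps $y(t)$ in $N_{D'}$ until $t_{k+1}$. Since $t_{k+1}|M_k|\to\infty$, we get \eqref{equ:ind} for $D'$ at $t_{k+1}$, or convergence to $\gamma_{D'}$ if $k=q$.

{\bf Step 4.} As long as the earlier decisions are unchanged, $y(t_k)$ depends continuously on the data. It lies in one of the disjoint closed discs $U_D$, $D\in\cD_k$. So the decision at $t_k$ is locally constant.
\end{proof}

\section{Fatou coordinates}
\subsection{Defining Fatou coordinates}
We have $\exp(\tau P\partial_y)(y)=y+\tau P\,E(\tau,x,y)$ with $E(\tau,0,0)=1$, and $f/P=1$ at the origin. By the implicit function theorem there is a holomorphic $\Delta(x,y)$ with $\Delta(0,0)=0$ and
\[ \varphi_x(y)=\exp\big((1+\Delta(x,y))P\partial_y\big)(y). \]
Given a transversal, put $S_b=\{\Gamma(t)+s:\ t\in\R,\ -b<s<b\}$. For small $r$ and $\rho$ the solution $Y$ extends to $S_{10}$ with values in $D_{2r}$. The map $F(z)=z+1+\Delta(x,Y(z))$ satisfies $Y\circ F=\varphi_x\circ Y$. As $r,\rho\to0$, both $F-z-1$ and $F'-1$ tend to $0$, uniformly over all transversals.

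\begin{pro}\label{pro:fatou}
If $r$ and $\rho$ are small in terms of $\ep$, every transversal carries a univalent function $\Psi:S_5\to\C$ with
\[ \Psi(0)=0,\qquad\Psi\circ F=\Psi+1,\qquad|\Psi'-1|\le\eta . \]
If the same curve is a transversal for all $(x,y)$ in an open set, then $\Psi$ depends holomorphically on $(x,y)$.
\end{pro}
\begin{proof}
For $\xi=\Gamma(t)+s$ with $0\le s\le1$ put $H(\xi)=\xi+s\Delta(x,Y(\Gamma(t)))$. The relation $H(\xi+1)=F(H(\xi))$ holds on $\Gamma$, and we use it to extend $H$ to $S_7$. As $r,\rho\to0$, the map $H-\id$ and its derivative tend to $0$ uniformly. The strip $S_7$ is the image of a straight strip under a shear whose bi-Lipschitz constant depends only on $L$. So $H-\id$ is a contraction, and $H$ is a quasiconformal embedding whose image contains $S_6$.

Its Beltrami coefficient is small, and it is $1$-periodic because $F$ is holomorphic. Extend it periodically to $\C$, and let $\Phi$ be the quasiconformal homeomorphism with this coefficient that fixes $0$ and $1$. The map $\Phi(\Phi^{-1}+1)$ is conformal, has no fixed point and sends $0$ to $1$. Hence $\Phi(\xi+1)=\Phi(\xi)+1$. We put $\Psi=\Phi\circ H^{-1}$.

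The maps $\Phi(\xi_0+\cdot)-\Phi(\xi_0)$ fix $0$ and $1$. As the dilatation tends to $1$ they tend to the identity on compact sets, uniformly in $\xi_0$. Cauchy's estimate then gives the bound on $\Psi'$.

For a fixed curve, $H$ and its Beltrami coefficient are holomorphic in $(x,y)$. By the Ahlfors--Bers theorem \cite{AB}, so is $\Phi(\xi)$ for each $\xi$. The function $\Psi$ is jointly continuous and holomorphic in $z$. The identity $\Psi\circ H=\Phi$ then shows that it is complex differentiable in $(x,y)$.
\end{proof}

The \emph{Lavaurs vector field} of $\Gamma$ is $g\,\partial/\partial y$, where $g\circ Y=(P\circ Y)/\Psi'$. It continues along the whole curve, and its time one map is $\varphi_x$.

\subsection{Flatness properties}
\begin{lem}\label{lem:res}
Let $\sigma(t)=a(t)+it$, where $a$ is $2L$-Lipschitz and $a(0)=0$. Let $R\ge1$ and let $v$ be holomorphic near $\Pi=\{\sigma(t)+s:|t|\le R,\ -\frac12\le s\le\frac12\}$, with $|v'|\le3$. If $|v(\zeta+1)-v(\zeta)|\le\theta$ on the left side of $\Pi$, then $|v'(0)|\le C(\theta+e^{-R})$, where $C=C(L)$.
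\end{lem}
\begin{proof}
The only integer in $\Pi$ is $0$, so
\[ v'(0)=\frac1{2\pi i}\int_{\partial\Pi}(v(\zeta)-v(0))\frac{\pi^2\,d\zeta}{\sin^2\pi\zeta}. \]
The kernel is $1$-periodic and is $O(e^{-2\pi|\im\zeta|})$ on $\partial\Pi$. The two sides together contribute $O(\theta)$. The top and the bottom contribute $O(Re^{-2\pi R})$.
\end{proof}

\begin{lem}\label{lem:comp}
Let $\Gamma$ be a transversal and $10\le R\le\infty$. Let $\Theta$ be holomorphic in $S_4\cap\{|\im z|<R\}$, with $|\Theta'-1|\le1/2$ and $|\Theta\circ F-\Theta-1|\le\theta$. Then
\[ |\Theta'-\Psi'|\le C(\theta+e^{-R/3})\qquad\text{in }S_1\cap\{|\im z|<1\}. \]
\end{lem}
\begin{proof}
Let $z_1$ be a point of the last set. Apply $\Psi-\Psi(z_1)$ to the horizontal translate of $\Gamma$ through $z_1$. Since $|\Psi'-1|\le1/(100L)$, we obtain a curve $\sigma$ as in Lemma \ref{lem:res}. The region $\Pi$ of height $R/3$ is contained in the image of the domain of $\Theta$. Apply that lemma to $\Theta\circ(\Psi-\Psi(z_1))^{-1}-\id$.
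\end{proof}

With $R=\infty$ and $\theta=0$ this shows that $\Psi'$ is unique. It also shows that the Lavaurs vector field does not change if we move the base point along the curve, or translate the curve slightly.

\begin{cor}\label{cor:hom}
Consider transversals with the same parameter and base point.
\begin{itemize}
\item[(a)] If $|\Gamma_1(t)-\Gamma_2(t)|\le1$ for $|t|\le R$, then $|\Psi_1'-\Psi_2'|\le Ce^{-R/3}$ near $0$.
\item[(b)] If a family of transversals $\Gamma_s$, $s\in[0,1]$, satisfies $|\Gamma_s(t)-\Gamma_{s'}(t)|\le C|s-s'|(1+|t|)$, then $\Psi_s$ near $0$ does not depend on $s$.
\end{itemize}
\end{cor}
\begin{proof}
For (a) take $\Theta=\Psi_2$ in Lemma \ref{lem:comp}. In (b), part (a) gives $|\Psi_s'-\Psi_{s'}'|\le Ce^{-c/|s-s'|}$. So the derivative with respect to $s$ vanishes.
\end{proof}

\section{Multi-summability of the infinitesimal generator}
We now prove Theorem \ref{teo:A}. We treat even $j$. For odd $j$ one iterates $\varphi^{-1}$ instead.

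\subsection{Summation in the variable $y$}
Let $G$ be the Taylor polynomial of $\hat g$ of large degree $N$, and put $b=N/\nu-1$. Take $y$ with $|w|$ large in a closed subsector of $|\arg w-j\pi|<\pi$. Put $\varrho_n=|w|+n$ and $y_n=\varphi_x^n(y)$.

In the coordinate $w$, the map $\varphi_x$ and its derivative are
\[ w+1+O(|w|^{-1/\nu})+O(|x||w|^{1+1/\nu}),\qquad1+O(|w|^{-1-1/\nu})+O(|x||w|^{1/\nu}). \]
Let $|x|\le\varrho_n^{-3}$ and $l\le n+1$. By induction, $w(y_l)-w-l$ is at most a small multiple of $l$, so $w(y_l)\asymp\varrho_l$. The errors in the derivative have a small sum along the orbit. Hence
\begin{equation}\label{equ:dist}
y_l\asymp\varrho_l^{-1/\nu},\qquad(\varphi_x^l)'(y)\asymp(y_l/y)^{\nu+1}.
\end{equation}
Define $h_n=G(x,y_n)/(\varphi_x^n)'(y)$. The polynomial $G$ solves \eqref{equ:julia} up to terms of order $N+1$. So \eqref{equ:dist} gives
\begin{equation}\label{equ:tel}
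|h_{n+1}-h_n|\le C\varrho_n^{-b}\qquad\text{for }|x|\le\varrho_n^{-3}.
\end{equation}
By Cauchy's estimates, the coefficient of $x^\alpha$ in $h_n$ converges when $b>3|\alpha|+1$. Call the limit $g_{j,\alpha}$.

The same estimate shows that the limit is unchanged if $G$ is replaced by any holomorphic germ with the same $N$-jet. So it does not depend on $N$, and $\hat g_j$ is compatible with changes of coordinates and of parameters. The limit differs from the coefficient of $x^\alpha$ in $G$ by $O(|w|^{3|\alpha|+1-b})$. Thus $g_{j,\alpha}$ has the asymptotic expansion $\hat g_\alpha$. Since $h_n\circ\varphi=\varphi_x'h_{n+1}$, the series $\hat g_j$ solves \eqref{equ:julia}, and this equation extends it to all of $\cP_j$.

Let $d=\hat g_j-\hat g_{j-1}$. Its coefficients $d_\alpha$ are flat in closed subsectors of $H_j$. We show by induction on $|\alpha|$ that they are $O(e^{-c|w|})$. By \eqref{equ:julia}, the function $d_\alpha\circ\varphi_0-\varphi_0'd_\alpha$ is a combination, with bounded coefficients, of derivatives of lower coefficients of $d$. So it is exponentially small.

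The function $\zeta=\int dy/g_{j,0}\sim w$ is a Fatou coordinate of $\varphi_0$. As a function of $\zeta$, the quotient $v=d_\alpha/g_{j,0}$ is flat and satisfies $v(\zeta+1)-v(\zeta)=O(e^{-c|\zeta|})$. Lemma \ref{lem:res}, with $a=0$ and $R=c|\zeta|$, gives $v'=O(e^{-c|\zeta|})$. Integrating from infinity completes the induction.

By the Ramis--Sibuya theorem \cite{Ba}, bounded sectorial functions that cover a punctured disc and have differences $O(e^{-c/|y|^\nu})$ have Gevrey asymptotics of order $1/\nu$. Our sectors have any opening less than $2\pi/\nu$. This proves (a).

\subsection{The sums in the variable $x$}
Given data as in Section 4, let $g$ be the value at the base point of the Lavaurs vector field of $\Gamma$.

Under a small change of the data the freezing indices are unchanged. So $\Gamma$ varies with $\beta_0$, $\beta$ and the $t_k$ as in Corollary \ref{cor:hom}(b), and $g$ is locally constant in these variables. For fixed $x,y,j$, the allowed values of $\beta_0$ and of the $t_k$ form intervals. Hence $g=g_j^\beta(x,y)$ is a well-defined function of $(x,\beta)\in\cA(\ep,\rho)$ and of $y$ in
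\[ \cS_j=\{|\arg w-j\pi|<\pi-2\ep,\ \ A_0<|w|<\kappa/(100|M_1|)\}. \]
It is locally constant in $\beta$.

If only $(x,y)$ varies slightly, then $\Gamma$ does not change. So $g_j^\beta$ is holomorphic by Proposition \ref{pro:fatou}. By the remark after Lemma \ref{lem:comp}, it coincides near the base point with the Lavaurs vector field of $\Gamma$. By analytic continuation,
\begin{equation}\label{equ:inv}
g_j^\beta\circ\varphi=\varphi_x'\,g_j^\beta,\qquad\int_y^{\varphi_x(y)}\frac{dy}{g_j^\beta}=1,
\end{equation}
as long as the short path from $y$ to $\varphi_x(y)$ lies in $\cS_j$.

If $\beta_l=\beta'_l$ for $l<k$, we can use the same $\beta_0$ and the same times for both. The two curves then coincide for $|t|\le t_k$, and Corollary \ref{cor:hom}(a) gives condition (iii) of Definition \ref{def:sum}.

Given $V\Subset\cP_j$, some iterate of $\varphi_0$ sends $\overline V$ into the part of $\cS_j$ where $|\arg w-j\pi|<\pi/8$ and $|w|$ is large. For small $x$ we define $g_j^\beta$ in $V$ by pulling back under the same iterate of $\varphi_x$. By \eqref{equ:inv} this does not depend on the iterate, and it agrees with the previous definition at points whose orbit stays in $\cS_j$. Conditions (i) and (iii) are preserved.

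\subsection{Asymptotics}
It is enough to prove (ii) for $y$ in a compact subset of the narrow sector just described. Given $x$, let $n$ be the largest integer with $|x|\le\varrho_n^{-3}$. Then $n\asymp|x|^{-1/3}$, which is much smaller than $1/|M_1|$. So $y,y_1,\dots,y_n\in\cS_j$.

Consider the transversal with base point $y_n$ and $\beta_0=\pi/2$. In $S_4\cap\{|\im z|<n/10\}$ we have $w\circ Y\asymp n$ and $G/P=1+o(1)$. The maps $\varphi$ and $\exp(G\partial_y)$ have the same $N$-jet. So $\Theta=\int dY/G$ satisfies $\Theta\circ F-\Theta-1=O(n^{-b})$. Lemma \ref{lem:comp} gives
\[ |g_j^\beta-G|(x,y_n)\le C|y_n|^{\nu+1}n^{-b}. \]
By \eqref{equ:dist} and \eqref{equ:inv} we get $|g_j^\beta-h_n|(x,y)\le Cn^{-b}$.

Let $J_p$ denote truncation to degree less than $p$ in $x$, and take $b>3p+1$. By \eqref{equ:tel} and the Schwarz lemma,
\begin{gather*}
|h_n-J_ph_n|\le C|x|^p\Big(1+\sum_{l<n}\varrho_l^{3p-b}\Big)\le C|x|^p,\\
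|J_ph_n-J_p\hat g_j|\le C\sum_{l\ge n}l^{-b}(l/n)^{3p}\le Cn^{1-b}\le C|x|^p.
\end{gather*}
This proves (ii), and hence (b).

\subsection{Fatou coordinates and \'Ecalle--Voronin invariants}
The function $g_{j,0}$ does not vanish in $\cP_j$. Fix a point $p_j\in\cP_j$. The map $g\mapsto\int_{p_j}^ydy/g$ is holomorphic near $g_{j,0}$. So $\hat\psi_j=\int_{p_j}^ydy/\hat g_j$ is summable, and by \eqref{equ:inv} its sums are Fatou coordinates.

Fix a horizontal segment of length $1$ deep in the image of $H_j$ under the Fatou coordinate of $\varphi_0$ in $\cP_{j-1}$. The Fourier coefficients of $\psi_j\circ\psi_{j-1}^{-1}-\id$ on this segment depend holomorphically on $(\psi_{j-1},\psi_j)$. So they are summable too. This proves (c). \qed

\section{Stokes directions}
The idea is that the two lateral sums at $\sigma\in\Sigma_k$ correspond to curves that pass on opposite sides of a point where $Y$ becomes infinite. Near that point they approximate the vector fields of two adjacent petals.

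\subsection{Proof of Theorem \ref{teo:B}(a)}
We assume that no even horn is trivial. In the odd case one exchanges the upper and lower half-planes in what follows. Let $\sigma\in\Sigma(Q_D)$ with $\ell(D)=k$, and suppose that Theorem \ref{teo:A}(b) remains true without $\sigma$.

{\bf Step 1.} \emph{Choice of a ray.} Choose $v\in(\C^*)^m$ such that $\hat g_j-\hat g_{j-1}$ has non-zero restriction to $\C v$ for all even $j$. The levels have distinct positive degrees. So, after multiplying $v$ by a generic number of modulus one, the following hold.
\begin{itemize}
\item There is $\beta_*\in(0,\pi)$ with $\beta_*+\arg M_k(v)=\sigma$ modulo $\pi$, and $\beta_*+\arg M_l(v)\notin\Sigma_l$ for $l\ne k$.
\item For any set of roots, $2\pi i$ times the sum of the residues of $dy/P(sv,y)$ is, as a meromorphic function of $s$, either bounded or has a pole with non-real leading coefficient.
\end{itemize}
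From now on $x=sv$ with $s>0$ small.

The roots are $O(s)$. So the inverse $Y_\infty(\zeta)$ of the time from $\infty$ for $P$ is defined on the $\nu$-sheeted covering of $0<|\zeta|<c/s$. It satisfies $w(Y_\infty(\zeta))\to\zeta$ as $s\to0$. Thus the periods of the loops of $P$ have modulus at least $c/s$. By the second property, their directions stay at distance at least some $\ep_0>0$ from the horizontal. So every branch of $Y_\infty$ extends to the infinite sectors $|\arg(\pm\zeta)|<\ep_0$.

Choose
\[ b_1<\beta_-<b_2<\beta_*<b_3<\beta_+<b_4 \]
in $(0,\pi)$ such that $\beta_*$ is the only $b\in[b_1,b_4]$ with $b+\arg M_l(v)\in\Sigma_l$ for some $l$. Decrease $\ep_0$ so that $[b_1,b_4]\subset(\ep_0,\pi-\ep_0)$. Take $\ep<\ep_0/4$ small in terms of these choices. Let $g_j^\pm$ be the sums with $\beta=(\beta_\pm,\dots,\beta_\pm)$. Our assumption and Lemma \ref{lem:uni} give
\begin{equation}\label{equ:same}
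g_j^+=g_j^-\qquad\text{on each $V\Subset\cP_j$, for small }s.
\end{equation}

A point with $|y|\ge r$ reaches $\infty$ in complex time $O(r^{-\nu})$. Hence there is $R_0$ such that any solution of $Y'=P(Y)$ that is holomorphic in a disc of radius $R_0$ takes a value in $D_r$ at its center. Let $R_1$ be a constant that is large compared with all those chosen so far.

{\bf Step 2.} \emph{$P$ has a loop of direction $\beta_*+o(1)$.} Take a loop of $Q_D$ of period $Te^{i\sigma}$. Keep the part between its first and last points on a large circle $|u|=K'$, and regard it as a curve in the $y$-plane.

Choose a ray from $\gamma_D$ that makes an angle at least $c$ with every $\gamma_i-\gamma_D$, $i\notin D$. Join both ends of our curve to $\infty$ along the circle and then along this ray. On these paths $|P|\ge c|B_D||y-\gamma_D|^{n_D}$. So their length for $|dy/P|$ is $O(K'^{\,1-n_D})/|M_k|$.

By \eqref{equ:scale}, given $\theta>0$ we obtain in this way, for small $s$, a closed curve through $\infty$ of length at most $(T+\theta)/|M_k|$. Suitably oriented, it satisfies
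\[ \operatorname{Re}\Big(e^{-i\beta_*}\int\frac{dy}P\Big)\ge\frac{T-\theta}{|M_k|}. \]
Replace it by a concatenation of loops, using Lemma \ref{lem:geo}. The integral is unchanged and the length does not increase. So one of the loops has a period $\omega$ with $\cos(\arg\omega-\beta_*)\ge(T-\theta)/(T+\theta)$.

{\bf Step 3.} \emph{The lowest singular point.} Take the base point $Y_\infty(R_1)$ on the sheet where this loop starts, so that $Y(z)=Y_\infty(R_1+z)$. The base point lies in a petal $\cP_j$ with $j$ even. For $b\in[b_1,b_2]\cup[b_3,b_4]$, the transversal with $\beta_0=b$ and $\beta=(b,\dots,b)$ is the straight line of angle $b$. So $Y$ continues along all these lines.

On the other hand $Y$ does not continue to the whole sector $b_1\le\arg z\le b_4$. Indeed the loop enters this sector in bounded time, stays in it and reaches $\infty$.

Among the points of the sector that $Y$ cannot reach radially, let $z_*$ be one of minimal height $h=\im z_*$. Then $b_2<\arg z_*<b_3$ and $h\ge c/s$, and $Y$ is holomorphic in the triangle
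\[ \mathcal T=\{b_1<\arg z<b_4,\ \im z<h\}. \]
Near $z_*$ we have $Y(z_*+\zeta)=Y_\infty(\zeta)$ for $\im\zeta<0$, on a branch with values in an even horn $H_{j'}$. Passing to a sequence $s\to0$, we may assume that $j$ and $j'$ are fixed.

{\bf Step 4.} \emph{The horn $H_{j'}$ is trivial along $\C v$.} Let $z_0=z_*+\zeta_0$ with $|\zeta_0+iR_1|<1$. Put $b^-=\ep_0/2$ and $b^+=\pi-\ep_0/2$. Let $\Gamma^\pm$ be the curve made of four pieces:
\begin{itemize}
\item the lower half of the line of angle $\beta_\pm$;
\item the segment $[0,z_0]$;
\item the ray from $z_0$ of angle $b^\pm$, until it meets that line;
\item the rest of the line.
\end{itemize}
By Step 1, $Y$ extends holomorphically to
\[ \mathcal T\ \cup\ \{|z|<R_1\}\ \cup\ \{b_1<\arg z<b_4,\ |\arg(\mp(z-z_*))|<\ep_0\}. \]
The extension is single-valued, since the three sets are convex and their non-empty intersections meet $\mathcal T$. As $R_1$ is large, this domain contains the $R_0$-neighborhood of the triangle between $\Gamma^\pm$ and the line of angle $\beta_\pm$. So all convex combinations of these two curves are transversals.

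By Corollary \ref{cor:hom}(b), the Lavaurs vector field of $\Gamma^\pm$ near the base point is $g_j^\pm\partial_y$. By \eqref{equ:same} the Fatou coordinates of $\Gamma^+$ and $\Gamma^-$ agree near $0$. Hence they agree along the common segment $[0,z_0]$. The two Lavaurs vector fields are therefore equal at $y_*=Y(z_0)$.

Now take $y_*$ as base point and put $R=s^{-1/2}$, which is much smaller than $h$. Replace $[0,z_0]$ in $\Gamma^\pm$ by the broken line through $z_0-R\mu(b^\pm)$. The deformation takes place at distance more than $R_0$ from the boundary of $\mathcal T\cup\{|z|<R_1\}$. So it does not change the Lavaurs vector field at $y_*$.

The new curve is straight, with angle $b^\pm$, up to height $R$ above and below $z_0$. The pair $(y_*,b^-)$ satisfies \eqref{equ:start} for the petal $j'$, and $(y_*,b^+)$ satisfies it for the petal $j'-1$. Comparing with the transversals of Section 4 by Corollary \ref{cor:hom}(a), we get
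\[ |g_{j'}^+-g_{j'-1}^+|(sv,y_*)\le Ce^{-R/3}. \]
As $\zeta_0$ varies, $y_*$ covers an open set, independent of $s$, near the bisector of $H_{j'}$. By condition (ii), $\hat g_{j'}-\hat g_{j'-1}$ vanishes on $\C v$. This contradicts the choice of $v$.

Finally, a series that is summable without the level $M_k$ is summable with $\Sigma_k$ replaced by the empty set. Since $\Sigma_k\neq\emptyset$, no level can be omitted. \qed

\begin{rem}
Let $m=1$ and $M_k=x^{e_k}$. The functions $g_j^\pm$ are classical multi-sums, separated by a single direction of level $e_k$, and $\arg v$ can be taken near any prescribed value. So, under the hypothesis of Theorem \ref{teo:B}(a), the singular directions of level $e_k$ of $(\hat g_j)_j$ in the usual sense are exactly the $d$ with $\pi/2+e_kd\in\Sigma_k$.
\end{rem}

\subsection{Proof of Theorem \ref{teo:B}(b)}
If $\log\varphi$ converges, so do the $\hat g_j$. Conversely, suppose that all the $\hat g_j$ converge. Then \eqref{equ:same} always holds. Suppose that some horn $H_{j'}$ is not trivial, say with $j'$ even. Choose $v$ such that $\hat g_{j'}-\hat g_{j'-1}$ is non-zero on $\C v$.

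Fix a loop of $Q_I$. Multiplying $v$ by $e^{i\vartheta}$ rotates $y=\delta_Iu$ by a positive multiple of $\vartheta$. So for an open set of $\vartheta$ the loop ends in $H_{j'}$, and then it is directed upwards. Choose such a $\vartheta$ that also satisfies the conditions of Step 1, with $k=1$.

For $D=I$, the vector fields in \eqref{equ:scale} are, after division by $M_1$, polynomials of constant degree that converge to $Q_I$. Their solutions therefore converge also near $\infty$, where $\zeta^{1/\nu}$ is a coordinate. Take $b_1,b_4$ close to $\beta_*$, and take the base point on the sheet where the loop starts. Then the lowest singular point of Step 3 is the one near the end of this loop, and its horn is $H_{j'}$. Step 4 gives a contradiction.

So all horns are trivial. For each $\alpha$, the $g_{j,\alpha}$ then glue to a bounded function on a punctured disc that does not depend on $\alpha$. This function is holomorphic at $0$, with Taylor series $\hat g_\alpha$. The series in $x$ converges uniformly on a circle in $y$, so $\hat g$ converges by Cauchy's estimates. \qed

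\section{Applications}\label{sec:app}
We now prove Theorem \ref{teo:C}.

\subsection{Compactness and finite-dimensional reduction}
\begin{lem}\label{lem:cpt}
Let $\chi_n$ be $s$-conjugacies at $x_n\to0$. Then a subsequence converges to a univalent map that fixes $0$ and conjugates $\varphi_0$ to $\tph_0$.
\end{lem}
\begin{proof}
By Montel's theorem we may assume that $\chi_n\to\chi$. The point $\chi(0)$ is fixed by $\tph_0$, so it is $0$. By Hurwitz's theorem it remains to exclude $\chi\equiv0$. In that case a subsequence of $k_n=(\chi_n-\chi_n(0))/\chi_n'(0)$ converges to a univalent map $k$. We have
\[ (k_n\circ\varphi_{x_n})'=(\tph_{x_n}'\circ\chi_n)\,k_n'. \]
In the limit $k\circ\varphi_0=k$, so $\varphi_0=\id$. This is a contradiction.
\end{proof}

\begin{pro}\label{pro:kur}
Suppose $\varphi_0=\tph_0$ and let $s$ be small. There exist $r_1<s/4$, an integer $d\in\{0,1\}$, an analytic germ $\cZ\subset(\C^m\times\C^d,0)$, and a holomorphic map $X$ from $(\C^m\times\C^d,0)$ to the Hardy space $H^2(D_{r_1})$, with the following properties.
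\begin{itemize}
\item $X(0,0)=\id$, and $X$ is injective in its second variable.
\item For $(x,\tau)\in\cZ$, the map $X(x,\tau)$ conjugates $\varphi_x$ to $\tph_x$ in $D_{r_1/2}$.
\item Every $s$-conjugacy at a small $x$ that is close to the identity restricts to $X(x,\tau)$ for some $(x,\tau)\in\cZ$ close to $0$.
\end{itemize}
If $\log\varphi_0$ diverges, then $d=0$.
\end{pro}
\begin{proof}
By the flower theorem we can choose $r_1$ so that every point of $\partial D_{r_1}$ has a forward or backward $\varphi_0$-orbit that stays in $D_{s/4}$ and tends to $0$. So we can divide the circle into finitely many arcs, and attach an integer $n$ to each, so that $\varphi_0^n$ maps the closed arc into $D_{r_1/2}$, with intermediate iterates in $D_{s/4}$. For $\chi\in H^2(D_{r_1})$ near the identity and $x$ small, define
\[ \mathcal F(x,\chi)=\big(\chi-\tph_x^{-n}\circ\chi\circ\varphi_x^n,\ \ \chi\circ\varphi_x-\tph_x\circ\chi\big)\in L^2(\partial D_{r_1})\oplus H^2(D_{r_1/2}). \]
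Apart from the first term, this formula involves $\chi$ only on a compact subset of $D_{r_1}$. So $\mathcal F$ is holomorphic. Let $\Lambda$ be its derivative in $\chi$ at $(0,\id)$. The first component of $\Lambda$ is an isometric embedding plus a compact operator. Hence $\Lambda$ has closed range.

An element $u$ of its kernel satisfies $u\circ\varphi_0=\varphi_0'u$. Its Taylor series is therefore a constant multiple of $\hat g(0,y)$. Thus $d=\dim\ker\Lambda\le1$, and $d=0$ if $\log\varphi_0$ diverges.

Project $\mathcal F$ orthogonally onto the range of $\Lambda$. By the implicit function theorem, the zeros of the projected map near $(0,\id)$ form a graph $\chi=X(x,\tau)$ with $\tau\in\ker\Lambda$. Let $\cZ$ be the zero set of $\mathcal F(x,X(x,\tau))$. It is analytic, being defined by holomorphic functions on a finite-dimensional space. An $s$-conjugacy close to the identity annihilates both components of $\mathcal F$.
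\end{proof}

\subsection{Proof of Theorem \ref{teo:C}}
(a) Let $\chi_0$ be a germ conjugating $\varphi_0$ to $\tph_0$. Apply Proposition \ref{pro:kur} to $\varphi$ and $\chi_0^{-1}\circ\tph\circ\chi_0$. We get an analytic germ $Z(\chi_0)\subset(\C^m,0)$ with two properties.
\begin{itemize}
\item Over $Z(\chi_0)$ there is an analytic conjugacy that extends $\chi_0$.
\item If $x_n\to0$ carry conjugacies that converge to $\chi_0$ near $0$, then $x_n\in Z(\chi_0)$ for large $n$.
\end{itemize}
These properties determine the germ. Composing with $\varphi_x$ shows that $Z(\chi_0\circ\varphi_0)=Z(\chi_0)$.

When $\log\varphi_0$ diverges, the iterates of $\varphi_0$ have finite index in its analytic centralizer \cite{Ec}. So there are only finitely many germs $Z(\chi_0)$. Let $Z$ be their union. Lemma \ref{lem:cpt} gives $E_s\subset Z$ as germs. The reverse inclusion holds once $s$ is small enough for the finitely many analytic conjugacies to be $s$-conjugacies.

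(b) Take $x_n\to0$ in $E_s\setminus B$. By Lemma \ref{lem:cpt} and a change of coordinate, we may assume that the conjugacies tend to the identity. Then $\cZ$ is not contained in $B\times\C^d$. So it contains an analytic arc through $0$ that is not contained in $B\times\C^d$. Restrict $X$ to this arc.

(c) Normalize as in (b), with $B=\{0\}$. Suppose that the unfoldings are not analytically conjugate. Then, for every small $s$, the projection $\cZ\to(\C,0)$ has no holomorphic section. So $d=1$ and $\cZ$ is a plane curve with a branch ramified over $x=0$. This branch gives two distinct conjugacies $\chi,\chi'$ at each small $x\ne0$. Both tend to the identity as $x\to0$, and $\sigma=\chi^{-1}\circ\chi'$ commutes with $\varphi_x$.

Apply Proposition \ref{pro:kur} again, with $r_1/4$ in place of $s$. The new germ is also a curve, so it has at most some number $N$ of points over each small $x\ne0$. The maps $\chi\circ\sigma^i$, $0\le i\le N$, are conjugacies on $D_{r_1/4}$ that tend to the identity. So two of them coincide, and $\sigma^i=\id$ for some $1\le i\le N$.

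The average of $\id,\sigma,\dots,\sigma^{i-1}$ is close to the identity, hence univalent on a fixed disc. It is also invariant under composition with $\sigma$ on the right. So $\sigma=\id$, which is a contradiction. \qed

\begin{rem}\label{rem:cone}
Part (a) fails when $\log\varphi_0$ converges. The quasiconformal realization of \'Ecalle--Voronin invariants \cite{Vo} depends holomorphically on parameters. It gives a family $\phi_a$ of germs with $\nu=1$ whose transition maps are $z+ae^{2\pi iz}$ and $z$. Put $\varphi_x=\phi_{x_1}$ and $\tph_x=\phi_{x_2}$.

When $x_1/x_2$ is close to $1$, the transition maps are conjugate by a small translation. This gives an $s$-conjugacy with $s$ independent of $x$. When exactly one of $x_1,x_2$ vanishes, the germs are not conjugate. So $E_s$ contains the germ of an open cone but is not a neighborhood of $0$, and hence it is not analytic.
\end{rem}

\end{document}
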